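\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\E{{\mathcal E}}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\supp}{supp}
\begin{document}

\noindent{\Large\bf Non-symmetric distorted Brownian motion: a characterization of invariant measures and an exact non-explosion test}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small{\bf Abstract.}
We determine all Radon measures on $\R^d$, $d\ge2$, that are invariant for some equation $dX=b(X)\,dt+dW$ with $b\in L^p_{loc}$, $p>d$. Equivalently, we determine the weights for which some divergence free perturbation makes distorted Brownian motion non-explosive. They are the strictly positive $H^{1,p}_{loc}$-weights which are integrable or satisfy $\int^\infty dv/c(v)=\infty$. Here $c(v)$ is the least capacity of a set of measure $v$; in the plane only connected sets containing the origin are admitted. If the test holds, a single perturbation makes the process and its dual non-explosive and makes the given measure the unique invariant one. If it fails, every perturbation leads to explosion, and for $d\ge3$ so does every time dependent one. For $d\ge3$ we also settle the existence question on arbitrary domains. Unlike non-explosion of the symmetric process, the test is stable under bounded changes of the weight. We end with explicit examples of exponential weights.}

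\section{Introduction}

The subject of this paper is the stochastic differential equation
\begin{equation}\label{sde}
X_t=x+W_t+\int_0^t b(X_s)\,ds,\qquad t<\zeta,
\end{equation}
on a domain $E\subset\R^d$, $d\ge2$, with $b\in L^p_{loc}(E,\R^d)$, $p>d$. By \cite[Theorem 2.1]{KR} it has a unique strong solution up to the time $\zeta$ at which $X$ leaves all compact subsets of $E$. We ask which measures can be invariant for an equation of this kind.

An invariant Radon measure has a density, $m=\rho\,dx$, and it splits the drift as
\[
b=\frac{\nabla\rho}{2\rho}+B,\qquad \int\langle B,\nabla f\rangle\,dm=0,\quad f\in C_0^\infty(E).
\]
Thus $X$ is the non-symmetric distorted Brownian motion belonging to the form
\begin{equation}\label{form}
\frac12\int\langle\nabla f,\nabla g\rangle\,dm-\int\langle B,\nabla f\rangle g\,dm ,
\end{equation}
which was studied by R\"ockner, Shin and Trutnau in \cite{RST}. Conversely, given $\rho$ and $B$, the measure $m$ is invariant exactly when the dual process, with $-B$ in place of $B$, does not explode (cf. \cite{St}). Our question is therefore the same as the following one: {\it for which weights $\rho$ does some divergence free $B$ give a non-explosive process?}

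Many sufficient conditions for non-explosion are known. For $B=0$ there is Grigor'yan's volume test, see \cite{Gr}. In \cite[Section 5]{RST} non-explosion is proved for a class of Muckenhoupt weights and perturbations that are bounded outside a compact set. Further criteria, which restrict the growth of $m$ and the size of $B$, are in \cite{TT}, \cite{GiT}, \cite{LST}. On the negative side, $e^{|x|^4}dx$ is not invariant for its symmetric process (see e.g. \cite[Example 2.2]{Le}), but this does not say whether it is invariant for another drift. For recurrence the situation is clearer, since a divergence free drift cannot decrease capacities; see the recent paper \cite{PPS}. For non-explosion even the symmetric case has no criterion that is stable under bounded perturbations, by an example of T. Lyons \cite{Ly}. To our knowledge, no necessary and sufficient condition has been given for the question above.

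Our first aim is to answer it on $\R^d$. Let
\[
c(v):=\inf\{\Cp(A)\mid A\text{ compact},\ m(A)\ge v\},
\]
where $\Cp$ is the capacity of the symmetric part of \eqref{form}. For $d=2$ the sets $A$ are required to be connected and to contain $0$. We prove (Theorem \ref{main}) that a Radon measure is invariant for some equation \eqref{sde} if and only if it has a strictly positive density in $H^{1,p}_{loc}$ and
\begin{equation}\tag{C}\label{C}
m(\R^d)<\infty\qquad\text{or}\qquad\int_0^\infty\frac{dv}{1+c(v)}=\infty .
\end{equation}
In that case the drift can be chosen so that the process and its dual are non-explosive and $m$ is the only infinitesimally invariant measure, up to a constant factor. The general uniqueness theorem of \cite{LT} assumes recurrence, which is not needed here. For example, $\exp(x_1^2+x_2^{100})\,dx$ is the invariant measure of a non-explosive Brownian motion with drift in the plane, although its symmetric process explodes. On the other hand, no drift has $\exp(|x|^{2+\varepsilon})\,dx$ as an invariant measure.

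Our second aim is to go beyond the whole space and beyond time independent drifts. For $d\ge3$ we treat an arbitrary domain $E$, where the test has to be applied to each end (Theorem \ref{domain}). In the setting of \cite{RST}, $E$ is a component of $\{\rho>0\}$. We also prove a bound on the lifetime that holds, with an absolute constant, for all time dependent divergence free perturbations (Theorem \ref{time}). On $\R^d$, $d\ge3$, it shows that time dependence produces no further invariant weights.

The proofs build on several known ideas. Isocapacitary functions are due to Maz'ya \cite{Ma}, and our estimates of level sets use Stampacchia's truncation \cite{Sta}. On bounded Euclidean domains, bounds for exit times that are uniform in an incompressible drift were obtained in \cite{BKNR} and \cite{INRZ}. The latter paper also shows that such a drift can increase the exit time, and is the closest predecessor of our construction. That a large drift forces solutions towards first integrals of the flow is known from \cite{BHN}, \cite{CKRZ}. Thin fibres that connect distant regions in three dimensions were used in homogenization theory in \cite{CS}. We use closed thin flow tubes to turn prescribed sets into perfect conductors. This reduces the diffusion to a one-dimensional chain, which can be read off from the function $c$.

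Section \ref{S2} contains the hypotheses and the main theorems. In Section \ref{S3} we prove that the test is necessary, and in Section \ref{S4} we construct the non-explosive perturbations. Uniqueness of the invariant measure is obtained in Section \ref{S5}, and Section \ref{S6} contains the applications. The proof of a regularity lemma is postponed to the Appendix.

\section{Invariant measures, ends and capacities}\label{S2}

Throughout, $d\ge2$, $p>d$, and $E\subset\R^d$ is open and connected. We write $D\Subset E$ if $\overline D$ is a compact subset of $E$. An open set is called smooth if it has a $C^\infty$ boundary. $Lip_0(E)$ denotes the Lipschitz functions with compact support in $E$. The exit time from $D$ is $\tau_D$, and $P_tf(x):=\EE_x[f(X_t);t<\zeta]$.

A nonzero Radon measure $m$ on $E$ is {\it invariant} for \eqref{sde} if $\int P_tf\,dm=\int f\,dm$ for all $t>0$ and all Borel $f\ge0$. Non-explosion is not part of this definition. The measure is {\it infinitesimally invariant} if $b\in L^1_{loc}(E,m)$ and $\int(\frac12\Delta f+\langle b,\nabla f\rangle)\,dm=0$ for all $f\in C_0^\infty(E)$. We consider the hypotheses
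\begin{itemize}
\item[(H1)] $m=\rho\,dx$, where $\rho\in H^{1,p}_{loc}(E)$ is continuous and strictly positive;
\item[(H2)] $F\in L^p_{loc}(E,\R^d)$ and $\operatorname{div}F=0$ in the sense of distributions.
\end{itemize}
The field $F$ stands for $\rho B$. No sector condition is imposed. We denote by $X^F$ the solution of \eqref{sde} with $b=(\frac12\nabla\rho+F)/\rho$, and by $L^F:=\frac12\Delta+\langle b,\nabla\rangle$ its generator.

\begin{lemma}\label{reg}
An invariant measure for \eqref{sde} is infinitesimally invariant. An infinitesimally invariant measure satisfies (H1), and $F:=\rho b-\frac12\nabla\rho$ satisfies (H2).
\end{lemma}

The proof is in the Appendix. Assume now (H1) and (H2). Let $(\cdot,\cdot)$ be the inner product of $L^2(E,m)$, and for open $V\subset E$ put
\[
\E_V(u,v):=\frac12\int_V\langle\nabla u,\nabla v\rangle\,dm,\qquad \E:=\E_E,\qquad
\E^F(u,v):=\E(u,v)-\int\langle F,\nabla u\rangle v\,dx .
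\]
We abbreviate $\E_V(u):=\E_V(u,u)$.

We use the classical local theory freely (see \cite{Sta}, \cite{KR}, \cite{LST}). For smooth $D\Subset E$, $\lambda\ge0$ and $f\in L^p(D)$, the function
\[
u=G^{F,D}_\lambda f:=\EE_\cdot\int_0^{\tau_D}e^{-\lambda t}f(X^F_t)\,dt
\]
belongs to $H^{2,p}(D)\subset C^1(\overline D)$. It is the unique solution in $H^{1,2}_0(D)$ of $\E^F(u,v)+\lambda(u,v)=(f,v)$ for all $v\in H_0^{1,2}(D)$. Solutions of $L^Fh=\lambda h$ obey the maximum principle and interior H\"older estimates, and nonnegative ones obey the Harnack inequality. By (H2), for $u,v\in H^{1,2}_0(D)$ and $k>0$,
\begin{equation}\label{skew}
\int\langle F,\nabla u\rangle v\,dx=-\int\langle F,\nabla v\rangle u\,dx,\qquad
\int\langle F,\nabla u\rangle(u\wedge k)\,dx=0 .
\end{equation}
In particular, the semigroups of $X^F$ and $X^{-F}$, killed on leaving $D$, are adjoint in $L^2(m)$. We write $G^F_\lambda f:=\sup_D G_\lambda^{F,D}f$ for $f\ge0$.

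\begin{lemma}\label{dual}
The following are equivalent:
\begin{itemize}
\item[(i)] $X^{-F}$ is non-explosive, i.e. $\P_x(\zeta=\infty)=1$ for all $x\in E$;
\item[(ii)] $m$ is invariant for $X^F$;
\item[(iii)] $\int G^F_1f\,dm=\int f\,dm$ for some nonzero $f\in C_0^\infty(E)$, $f\ge0$.
\end{itemize}
If (i) fails, then $X^{-F}$ explodes with positive probability from every starting point.
\end{lemma}
\begin{proof}
Duality gives $\int P^F_tf\,dm=\int fP_t^{-F}1\,dm$. Hence (i) implies (ii), and (ii) clearly implies (iii). Let $h(x):=\EE_x[e^{-\zeta}]$ for the process $X^{-F}$. Then $\int G_1^Ff\,dm=\int f(1-h)\,dm$. The function $h$ is the decreasing limit of $1-G_1^{-F,D}1$ as $D\uparrow E$, so $L^{-F}h=h$. By the Harnack inequality, either $h\equiv0$ or $h>0$ everywhere. This gives the remaining assertions.
\end{proof}

A {\it cut set} is the closure $K$ of a smooth open set $\Subset E$, possibly empty. An {\it end} is a connected component $V$ of $E\setminus K$, for some cut set $K$, which is not relatively compact in $E$. In particular $E$ itself is an end. For an end $V$, compact $A\subset E$ and $v>0$ define
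\begin{align*}
\Cp_V(A)&:=\inf\{\E_V(f)\mid f\in Lip_0(E),\ f\ge1\text{ on }A\},\\
c_V(v)&:=\inf\{\Cp_V(A)\mid m(A\cap V)\ge v\},\qquad I(V):=\int_0^\infty\frac{dv}{1+c_V(v)},
\end{align*}
with $\inf\emptyset=\infty$. The capacity is subadditive, and smooth test functions give the same value.

The end is {\it parabolic} if $\Cp_V\equiv0$. This holds if and only if there are $f_n\in Lip_0(E)$ with
\begin{equation}\label{par}
\E_V(f_n)\to0,\qquad f_n\to1\ \text{ in }L^2(V\cap A,m)\text{ for every compact }A\subset E .
\end{equation}
Indeed, given such $f_n$ and $\eta\in C_0^\infty(E)$ with $\eta=1$ on $A$, use $\eta+(1-\eta)f_n$ as test functions. Conversely, the local Poincar\'e inequality gives \eqref{par} as soon as one closed ball in $V$ has capacity zero. So on a non-parabolic end every such ball has positive capacity. We call $V$ {\it explosive} if it is not parabolic and $I(V)<\infty$.

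For $E=\R^d$ we write $\Cp:=\Cp_{\R^d}$ and let $c$ be as in the Introduction. Thus $c=c_{\R^d}$ if $d\ge3$. If $m(\R^d)<\infty$, then $\R^d$ is parabolic, as one sees from cutoff functions with gradient at most $1/n$. If \eqref{C} fails, then $c\not\equiv0$, so $\R^d$ is not parabolic.

\begin{thm}\label{main}
Let $E=\R^d$, $d\ge2$. For a nonzero Radon measure $m$ the following are equivalent.
\begin{itemize}
\item[(a)] $m$ is invariant for \eqref{sde} for some $b\in L^p_{loc}$.
\item[(b)] (H1) holds, and $X^F$ is non-explosive for some $F$ satisfying (H2).
\item[(c)] (H1) and \eqref{C} hold.
\item[(d)] (H1) holds, and there is a divergence free $F\in C^\infty(\R^d,\R^d)$ such that $X^F$ and $X^{-F}$ are non-explosive and have $m$ as an invariant measure. Moreover, every infinitesimally invariant measure of either process is a multiple of $m$.
\end{itemize}
\end{thm}

\begin{thm}\label{domain}
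Let $d\ge3$ and let $E\subset\R^d$ be any domain. For a nonzero Radon measure $m$ on $E$ the following are equivalent.
\begin{itemize}
\item[(a)] $m$ is invariant for \eqref{sde} for some $b\in L^p_{loc}(E,\R^d)$.
\item[(b)] (H1) holds, and $X^F$ is non-explosive for some $F$ satisfying (H2).
\item[(c)] (H1) holds, and no end of $E$ is explosive.
\item[(d)] (H1) holds, and there is a divergence free $F\in C^\infty(E,\R^d)$ such that $X^F$ and $X^{-F}$ are non-explosive and have $m$ as an invariant measure.
\end{itemize}
\end{thm}

In both theorems (d)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(b) follows from Lemmas \ref{reg} and \ref{dual}. We prove (b)$\Rightarrow$(c) in Section \ref{S3} and (c)$\Rightarrow$(d) in Sections \ref{S4} and \ref{S5}. From now on (H1) is assumed.

\section{Explosion for all divergence free perturbations}\label{S3}

\begin{prop}\label{nec}
Suppose that $V$ is an explosive end, or that $V=E=\R^2$ and \eqref{C} fails. Then for every $F$ satisfying (H2), $X^F$ explodes with positive probability from every point.
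\end{prop}
\begin{proof}
Let $K$ be the cut set defining $V$ and $\sigma_K$ its hitting time, with $\sigma_\emptyset=\infty$. In this proof $c$ denotes $c_V$ in the first case and the planar function $c$ in the second. Put $w(s):=\sup\{v\mid c(v)\le s\}$, with $\sup\emptyset=0$. This is finite for all $s$, since $c(v)\to\infty$.

{\it Step 1: the process leaves $V$ or explodes.} Fix concentric balls $B\Subset B'\Subset V$, centered at $0$ in the second case. Take $f\in C_0^\infty(E)$ with $f\ge0$, support $\overline B$ and $\int f\,dm=1$. For a smooth domain $D$ with $B'\Subset D\Subset V$ let $g:=G_0^{-F,D}f$, extended by zero. Testing with $g\wedge k$ and using \eqref{skew} gives $\E(g\wedge k)\le k$. Hence
\begin{equation}\label{level}
\Cp_V(\{g\ge k\})\le1/k,\qquad k>0 .
\end{equation}
Let $g_0:=G_0^{-F,B'}f$ and $k_0:=\frac12\min_{\overline B}g_0>0$. The function $g-g_0$ is nonnegative and $L^{-F}$-harmonic in $B'$. By \eqref{level}, $\min_{\overline B}g\le1/\Cp_V(\overline B)<\infty$. The Harnack inequality on $\overline B$ and the maximum principle in $D\setminus\overline B$ therefore give $g\le M$, with $M$ independent of $D$.

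For $k\le k_0$ the set $\{g>k\}$ contains $\overline B$. Each of its components meets $\overline B$ by the maximum principle, so the set is connected. Its closure is thus admissible in the definition of $c$ in both cases, and \eqref{level} gives $m(g>k)\le w(1/k)$. By duality,
\begin{align*}
\int f\,\EE_\cdot[\tau_D]\,dm=\int g\,dm&\le\int_0^{k_0}w(1/k)\,dk+Mw(1/k_0)\\
&=\int_0^\infty\min\Big(k_0,\frac1{c(v)}\Big)dv+Mw(1/k_0)<\infty .
\end{align*}
Letting $D\uparrow V$, we get $\sigma_K\wedge\zeta<\infty$ $\P_x$-a.s. for a.e. $x\in B$.

{\it Step 2: the process need not hit $K$.} Let $K\ne\emptyset$, and choose $\eta\in C_0^\infty(E)$ with $0\le\eta\le1$ and $\eta=1$ near $K$. Let $D_n\uparrow E$ be smooth domains containing $\supp\eta$. Put $h_n(x):=\P_x(\sigma_K<\tau_{D_n})$ on $V$ and $h_n:=\eta$ on $E\setminus V$. Then $L^Fh_n=0$ in $V\cap D_n$. The function $\varphi_n:=h_n-\eta$ lies in $H_0^{1,2}(V\cap D_n)$, and $|\varphi_n|\le1$. Testing with $\varphi_n$ gives
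\[
\E_V(\varphi_n)=-\E_V(\eta,\varphi_n)+\int_V\langle F,\nabla\eta\rangle\varphi_n\,dx ,
\]
so $\E_V(h_n)$ is bounded.

On $V$ the $h_n$ increase to the $L^F$-harmonic function $h(x)=\P_x(\sigma_K<\zeta)$. Suppose that $h=1$ at some point of $V$. Then $h\equiv1$ on $V$, and $\nabla h_n\to0$ weakly in $L^2(V,m)$. By Mazur's lemma, suitable convex combinations of the $h_n$ satisfy \eqref{par}. This is impossible because $V$ is not parabolic. Hence $h<1$ on $V$.

The two steps give $\P_x(\zeta<\infty)>0$ for some $x$, and by Lemma \ref{dual} for all $x$.
\end{proof}

This proves (b)$\Rightarrow$(c) in Theorems \ref{main} and \ref{domain}. For time dependent perturbations the Green function is not available, and we use a family of monotone quantities, one for each scale of volume.

\begin{thm}\label{time}
Let $F\in L^\infty_{loc}([0,\infty);L^p_{loc}(E,\R^d))$ be divergence free for a.e. $t$. Let $X$ solve \eqref{sde} with the drift $(\frac12\nabla\rho+F(t,\cdot))/\rho$ and the initial law $f\,dm$, where $f$ is bounded. Then for all $v,T>0$
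\begin{equation}\label{tb}
\P(\zeta>T)\le C\Big(v\|f\|_\infty+\frac1T\int_v^\infty\frac{dw}{c_E(w)}\Big),
\end{equation}
where $C$ is an absolute constant.
\end{thm}
\begin{proof}
Fix a smooth $D\Subset E$, and let $u_t$ be the $m$-density of $X_t$ on $\{t<\tau_D\}$. It is the variational solution of $\langle\partial_tu,\varphi\rangle=-\E^{-F(t)}(u_t,\varphi)$, $\varphi\in H_0^{1,2}(D)$. The solution operators of this equation and their adjoints are sub-Markovian contractions on $L^2(D,m)$. In particular $0\le u_t\le\|f\|_\infty$. For $j\in\Z$ put
\[
k_j(t):=\inf\{k\ge0\mid m(u_t>k)\le2^j\},\qquad w_j(t):=2^jk_j(t).
\]
Thus $k_j$ is the decreasing rearrangement of $u_t$ at $2^j$. We have $\int u_t\,dm\le\sum_jw_j$, $w_j\le2^j\|f\|_\infty$, and $w_j=0$ for large $j$.

Call $j$ {\it good} at time $t$ if $w_j>0$ and $w_i\le2^{|i-j|/4}w_j$ for all $i$. If $w_i>0$, an index $j$ maximizing $2^{-|i-j|/4}w_j$ is good by the triangle inequality, and $w_i\le2^{-|i-j|/4}w_j$. Therefore
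\begin{equation}\label{good}
\int u_t\,dm\le C\sum_{j\text{ good}}w_j(t).
\end{equation}
Define
\[
\Psi_j(t):=\sup\Big\{(u_t,\varphi)\ \Big|\ 0\le\varphi\le1,\ \int_D\varphi^2dm\le2^j\Big\}\in[0,1].
\]
The adjoint solution operators preserve the constraints, so $\Psi_j$ is nonincreasing.

Let $j$ be good at time $t$. Then $m(u_t>0)>2^j$, so there is $k>0$ for which $\varphi:=(u_t/k)\wedge1$ satisfies $\int\varphi^2dm=2^j$. This $\varphi$ attains the supremum, since it maximizes $u_t\varphi-k\varphi^2/2$ pointwise over $[0,1]$. From $m(u_t>k)\le2^j$ we get $k\ge k_j$. Since $j$ is good,
\[
2^j\le2^{j-1}+k^{-2}\sum_{i\ge j-1}2^ik_i^2\le2^{j-1}+Ck^{-2}2^jk_j^2 ,
\]
so $k\le Ck_j$. For $s<t$ we have $\Psi_j(t)-\Psi_j(s)\le(u_t-u_s,\varphi)$. Hence, for a.e. $t$ at which $j$ is good, \eqref{skew} gives
\[
-\Psi_j'(t)\ge\E^{-F(t)}(u_t,\varphi)=k^{-1}\E(u_t\wedge k)\ge k^{-1}\E(u_t\wedge k_j).
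\]
The function $(u_t/k_j)\wedge1\in H_0^{1,2}(D)$ equals $1$ on a set of measure at least $2^j$. Close smooth approximations are at least $\frac12$ on a set of measure at least $2^{j-1}$. So its energy is at least $c_E(2^{j-1})/4$, and $-\Psi_j'(t)\ge C^{-1}k_j(t)c_E(2^{j-1})$. Integration gives
\[
\int_0^Tw_j(t)1_{\{j\text{ good}\}}\,dt\le\frac{C2^j}{c_E(2^{j-1})}\le4C\int_{2^{j-2}}^{2^{j-1}}\frac{dw}{c_E(w)} .
\]
We use this bound when $2^{j-2}\ge v$. The remaining $w_j$ add up to at most $8v\|f\|_\infty$. Now integrate \eqref{good} over $[0,T]$, recall that $\int u_t\,dm=\P(\tau_D>t)$ is nonincreasing, and let $D\uparrow E$.
\end{proof}

\begin{cor}\label{timecor}
Suppose that the end $E$ is explosive. For $E=\R^d$, $d\ge3$, this means that \eqref{C} fails. Then in Theorem \ref{time} we have $\zeta<\infty$ a.s., and $m$ is not invariant for $X$.
\end{cor}
\begin{proof}
We first show that $c_E(v)>0$ for all $v>0$. Otherwise there are compact sets $A_n$ with $m(A_n)\ge v$ and functions $f_n\in Lip_0(E)$ with $0\le f_n\le1$, $f_n=1$ on $A_n$ and $\E(f_n)\le2^{-n}$. By the Poincar\'e inequality a subsequence converges in $L^2_{loc}$ to a constant. This constant is $0$, since $E$ is not parabolic. Along the subsequence, $m(A_n\cap A)\to0$ for every compact $A$. Suitable finite unions of the $A_n$ then have capacity at most $1$ and arbitrarily large measure, contradicting $I(E)<\infty$.

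So the integral in \eqref{tb} is finite for every $v>0$. Letting $T\to\infty$ and then $v\to0$ gives the first assertion. For the second, let $P_{0,T}$ be the transition operator of $X$. By duality, $\int P_{0,T}f\,dm$ is the probability of survival up to $T$ for the field $-F(T-t,\cdot)$ and the initial law $f\,dm$. Since \eqref{tb} is uniform in the field, this is less than $1=\int f\,dm$ for large $T$.
\end{proof}

\section{Construction of non-explosive perturbations}\label{S4}

In this section $K$ is a nonempty cut set and $V$ is an end which is a component of $E\setminus K$. We assume that one of the following holds:
\begin{equation}\label{cases}
\begin{array}{l}
d\ge3\text{ and $V$ is not explosive;}\\
E=\R^2,\ K\text{ is a closed disc centered at $0$, and \eqref{C} holds.}
\end{array}
\end{equation}
The first lemma produces a cutoff function that is almost superharmonic, provided certain sets $C_n$ are perfect conductors.

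\begin{lemma}\label{chain}
For every $T>0$ there are finitely many disjoint nonempty open sets $C_n\subset V$, relatively compact in $E$ and connected if $d=2$, and a function $\chi\in H^{1,2}(V)$ with the following properties. It satisfies $0\le\chi\le1$, equals $1$ near $K$, vanishes outside a compact subset of $E$, and is constant on each $C_n$. Moreover,
\begin{equation}\label{lyap}
\E_V(u,\chi)\le\frac1T\int_Vu\,dm
\end{equation}
for every nonnegative $u\in H^{1,2}_{loc}(E)$ that is constant on each $C_n$.
\end{lemma}
\begin{proof}
{\it Step 1: sets of small capacity.} Suppose first that $V$ is not parabolic. Then $\int_0^\infty dv/(1+c(v))=\infty$, where $c$ stands for $c_V$ if $d\ge3$. With $w$ as in the proof of Proposition \ref{nec}, now possibly infinite, this integral is at most $w(1)+\sum_{n\ge1}16^{1-n}w(16^n)$. Choosing sets of measure at least $\min(w(16^n)/2,16^n)$, we obtain compact sets $A_n$, possibly empty, with
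\begin{equation}\label{An}
\Cp_V(A_n)\le2\cdot16^n,\qquad\sum_n16^{-n}m(A_n\cap V)=\infty .
\end{equation}
For $d=2$ the nonempty $A_n$ are connected and contain $0$; here we have used $\Cp_V\le\Cp$ and $m(K)<\infty$.

{\it Step 2: nested condensers.} Let $Q_1$ be a compact neighborhood of $K$, a disc if $d=2$, and let $\kappa:=1+\Cp_V(Q_1)$. Suppose that a compact set $Q_n$, connected if $d=2$, has been chosen with $\Cp_V(Q_n)<3\kappa16^n$. Take $f_n\in C_0^\infty(E)$ with $f_n\ge1$ on $Q_n$ and $\E_V(f_n)\le3\kappa16^n$. Choose regular values
\[
a_1\in(0.5,0.55),\qquad a_2\in(0.7,0.75),\qquad a_3\in(0.9,1)
\]
of $f_n$. If $d\ge3$, put $\Omega_i:=\{f_n>a_i\}$. If $d=2$, let $\Omega_i$ be the Jordan domain bounded by the outer boundary of the component of $\{f_n>a_i\}$ that contains $Q_n$. In both cases
\[
Q_n\subset\Omega_3\Subset\Omega_2\Subset\Omega_1,\qquad f_n=a_i\ \text{ on }\partial\Omega_i .
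\]
Set $Q_{n+1}:=\overline{\Omega_1}\cup A_{n+1}$. The function equal to $1$ on $\Omega_1$ and to $(f_n^+/a_1)\wedge1$ elsewhere shows that
\[
\Cp_V(Q_{n+1})\le4\E_V(f_n)+2\cdot16^{n+1}<3\kappa16^{n+1},
\]
so the construction continues.

Consider the two layers $V\cap(\Omega_2\setminus\overline{\Omega_3})$ and $V\cap(\Omega_1\setminus\overline{\Omega_2})$. Let $\Gamma_n=V\cap(U_n'\setminus\overline{U_n})$ be one of smaller measure, where $(U_n,U_n')$ is $(\Omega_3,\Omega_2)$ or $(\Omega_2,\Omega_1)$. Call the other layer the spare layer. Then $K\subset U_1\Subset U_1'\Subset U_2\Subset\cdots$. With $U_0':=\emptyset$, put
\[
C_n:=V\cap(U_n\setminus\overline{U_{n-1}'}),\qquad M_n:=m(C_1)+\dots+m(C_n).
\]
The $C_n$ are nonempty, because $V$ is connected and not relatively compact. For $d=2$ each of them is the region between two nested Jordan curves, and so is connected. The spare layers are disjoint, and the $l$-th one lies in $C_l\cup C_{l+1}$. Hence $\sum_{l<n}m(\Gamma_l)\le M_n$, and for $n\ge2$
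\begin{equation}\label{Mn}
2M_n\ge m(U_n\cap V)\ge m(A_n\cap V).
\end{equation}

Let $e_n$ be the function on $V$ which equals $1$ on $V\cap\overline{U_n}$, equals $0$ on $V\setminus U'_n$, and solves $L^0e_n=0$ in $\Gamma_n$ with these boundary values. Put $\gamma_n:=\E_V(e_n)>0$. Comparison with a truncated affine function of $f_n$ gives $\gamma_n\le45\,\E_V(f_n)\le135\kappa16^n$. By \eqref{An} and \eqref{Mn} there is $N$ with
\[
T':=\sum_{n=1}^N\frac{M_n}{\gamma_n}\ge T .
\]
If $V$ is parabolic, we make the same construction with $A_n=\emptyset$ and with $\E_V(f_1)$ very small. Since $M_1\ge m(Q_1\cap V)>0$, the last inequality then holds with $N=1$.

{\it Step 3: the cutoff function.} We use the sets $C_1,\dots,C_{N+1}$ and
\[
\chi:=\frac1{T'}\sum_{n=1}^N\frac{M_n}{\gamma_n}\,e_n .
\]
Let $u\ge0$ take the value $u_n$ on $C_n$. The function $u-u_{n+1}-(u_n-u_{n+1})e_n$ vanishes on $C_n\cup C_{n+1}$, so its restriction to $\Gamma_n$ lies in $H_0^{1,2}(\Gamma_n)$. Therefore $\E_V(u,e_n)=\gamma_n(u_n-u_{n+1})$. Summation by parts gives
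\[
T'\E_V(u,\chi)=\sum_{n=1}^Nm(C_n)u_n-M_Nu_{N+1}\le\int_Vu\,dm .\qedhere
\]
\end{proof}

Next we find divergence free fields that turn the $C_n$ into perfect conductors. We need the disc theorem (\cite{Pa}, \cite[Chapter 8, \S3]{Hi}): given two ordered families of $\ell$ disjoint, orientation preserving smooth embeddings of the closed unit ball into a connected open set $O\subset\R^d$, $d\ge2$, some diffeomorphism of $O$ carries the first family to the second.

\begin{lemma}\label{stir}
Let $O\subset E$ be open and connected. Let $C_1,\dots,C_N\subset O$ be disjoint, nonempty, bounded open sets, connected if $d=2$. Let $\chi\in H^{1,2}_{loc}(O)$ be bounded and constant on each $C_n$. Then there are divergence free fields $\Phi_j\in C_0^\infty(O,\R^d)$ and functions $\chi_j$ such that:
\begin{itemize}
\item[(i)] $\langle\Phi_j,\nabla\chi_j\rangle=0$, the difference $\chi_j-\chi$ has compact support in $O$, and $\chi_j-\chi\to0$ in $H^{1,2}(O,m)$;
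\item[(ii)] if $u_j\in H^{1,2}_{loc}(O)$, $\langle\Phi_j,\nabla u_j\rangle=0$, and a subsequence of $(u_j)$ converges in $L^2_{loc}(O)$ to $u$, then $u$ is constant on each $C_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta=1/j$ be small. Let $z_{n,1},\dots,z_{n,\ell_n}$ be the points $z\in\delta\Z^d$ for which the closed ball with center $z$ and radius $\delta/3$ lies in $C_n$. Consider the solid tori
\[
\mathbb T_n:=(\R/3\ell_n\Z)\times\{y\in\R^{d-1}\mid|y|<2\}.
\]
In $\mathbb T_n$ we mark the disjoint closed unit balls centered at $(3i,0)$, $1\le i\le\ell_n$. Embed the tori, preserving orientation, into disjoint small balls in $O$, and apply the disc theorem to all marked balls. This gives embeddings $\Theta_n:\mathbb T_n\to O$ with disjoint images such that
\[
\Theta_n((3i,0)+\xi)=z_{n,i}+\tfrac\delta3\,\xi,\qquad|\xi|\le1 .
\]
For $d=2$ we do this within each $C_n$ separately, so that $\Theta_n(\mathbb T_n)\subset C_n$.

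Let $r\in(0,\frac12)$. Take a smooth function $r_n(\tau)\in[r,\frac12]$ that equals $\frac12$ if $|\tau-3i|\le\frac12$ for some $i$, and equals $r$ if $|\tau-3i|\ge\frac23$ for all $i$. Put $\Lambda_n(\tau,y):=\Theta_n(\tau,r_n(\tau)y)$. Fix $\beta\in C_0^\infty(\R^{d-1})$, positive for $|y|<1$ and zero elsewhere. Define $\Phi_j$ by
\[
\Phi_j\circ\Lambda_n=\beta(y)\,\frac{\partial_\tau\Lambda_n}{\det D\Lambda_n}
\]
on the images of the $\Lambda_n$, and by zero elsewhere. This field is smooth and has compact support. It is divergence free, since for test functions $\varphi$
\[
\int\langle\Phi_j,\nabla\varphi\rangle\,dx=\sum_n\iint\beta(y)\,\partial_\tau(\varphi\circ\Lambda_n)\,d\tau\,dy=0 .
\]
The tube $\Lambda_n(\{|y|\le1\})$ lies in the union of $C_n$ and $\Theta_n(\{|y|\le r\})$, because $(\frac23)^2+(\frac12)^2<1$.

(i) For $d=2$ take $\chi_j=\chi$. Let $d\ge3$, and let $s_n$ be the value of $\chi$ on $C_n$. The smooth curve $\Theta_n(\{y=0\})$ has Newtonian capacity zero. So there are $\theta_n\in C_0^\infty(\Theta_n(\mathbb T_n))$ with $0\le\theta_n\le1$, equal to $1$ near the curve, and with arbitrarily small $H^{1,2}$-norm and arbitrarily thin support. Since $\chi$ is bounded, we can choose them so that
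\[
\chi_j:=\chi+\sum_n\theta_n(s_n-\chi)
\]
is within $1/j$ of $\chi$ in $H^{1,2}(O,m)$. Afterwards we choose $r$ so small that $\theta_n=1$ on $\Theta_n(\{|y|\le r\})$. Then $\chi_j=s_n$ on the $n$-th tube, which proves (i).

(ii) The function $u_j\circ\Lambda_n$ does not depend on $\tau$ for $|y|<1$. The sets
\[
Z_{n,i}:=\Lambda_n(\{|\tau-3i|<\tfrac12,\ |y|<1\})
\]
are translates of one cylinder, are centered at $z_{n,i}$, and have volume a fixed multiple of $\delta^d$. On each of them $\Lambda_n$ is affine. Hence the Lebesgue average of $u_j$ over $Z_{n,i}$ is a number $\bar u_{j,n}$ independent of $i$. For $\varphi\in C_0^\infty(C_n)$ the functions $\sum_i\delta^d\varphi(z_{n,i})|Z_{n,i}|^{-1}1_{Z_{n,i}}$ are uniformly bounded and converge weakly to $\varphi$. For large $j$ they are supported in a fixed compact subset of $C_n$. Along the subsequence we get
\[
\int u\varphi\,dx=\lim_j\ \bar u_{j,n}\sum_i\delta^d\varphi(z_{n,i}).
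\]
A test function with nonzero integral shows that $\bar u_{j,n}$ converges, and then $u$ equals the limit on $C_n$.
\end{proof}

\begin{prop}\label{block}
Let $K$ be a nonempty cut set such that every component of $E\setminus K$ is an end satisfying \eqref{cases}. Let $F_0$ be a smooth divergence free field and $f\ge0$ a smooth function, both supported in $K$, with $\int f\,dm=1$. For every $\varepsilon>0$ there are a divergence free $\Phi\in C_0^\infty(E\setminus K,\R^d)$ and a smooth domain $D\Subset E$ containing $K\cup\supp\Phi$ such that, for both signs,
\[
\int G_1^{\pm(F_0+\Phi),D}f\,dm>1-\varepsilon .
\]
\end{prop}
\begin{proof}
The set $E\setminus K$ has finitely many components. Apply Lemma \ref{chain} to each of them, and let $\chi$ be the function which equals $1$ on $K$ and is given by that lemma on each component. Apply Lemma \ref{stir} in each component. Adding the fields and the corrections of $\chi$ gives $\Phi_j$ and $\chi_j$ on $E$.

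Fix a sign, and for $a>0$ put $F:=\pm(F_0+a\Phi_j)$ and $u_{j,a}:=G_1^Ff$. Passing to the limit $D\uparrow E$ in the Dirichlet problems, we see that
\[
\E(u_{j,a})+(u_{j,a},u_{j,a})\le(f,f),\qquad \E^F(u_{j,a},v)+(u_{j,a},v)=(f,v)
\]
for all compactly supported $v\in H^{1,2}(E)$. We have $\chi_j=1$ near $K$ and $\langle F,\nabla\chi_j\rangle=0$. So for $v=\chi_j$ the drift term vanishes, and
\begin{equation}\label{mass}
1=\E(u_{j,a},\chi_j)+(u_{j,a},\chi_j).
\end{equation}
Let
\[
\mu:=\liminf_{j\to\infty}\ \liminf_{a\to\infty}\int u_{j,a}\,dm .
\]
Pass to subsequences that realize these lower limits and along which $u_{j,a}\to u_j$ and then $u_j\to u$, weakly in $H^{1,2}(E,m)$. By Rellich's theorem the convergence is strong in $L^2_{loc}$. Dividing the equation by $a$ shows that $\langle\Phi_j,\nabla u_j\rangle=0$. By Lemma \ref{stir}(ii), $u$ is constant on all the sets $C_n$. Also $u\ge0$, and $\int u\,dm\le\mu$ by Fatou's lemma. Now \eqref{mass}, Lemma \ref{stir}(i) and \eqref{lyap} give
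\[
1=\E(u,\chi)+(u,\chi)\le(1+T^{-1})\mu .
\]
Take $T>1/\varepsilon$, so that $\mu>1-\varepsilon$ for both signs. Choosing first $j$ and then $a$ large, the field $\Phi:=a\Phi_j$ satisfies $\int G_1^{\pm(F_0+\Phi)}f\,dm>1-\varepsilon$. Monotone convergence provides $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}, (c)$\Rightarrow$(d)]
Every compact subset of $E$ lies in a cut set whose complementary components are all ends: take any cut set containing it, and add the relatively compact components. Fix $f\in C_0^\infty(E)$ with $f\ge0$ and $\int f\,dm=1$. We choose inductively such cut sets $K_n\uparrow E$, fields $\Phi^{(n)}$ and domains $D_n$, starting with $K_1\supset\supp f$. Given $K_n$, apply Proposition \ref{block} with $F_0=\sum_{l<n}\Phi^{(l)}$ and $\varepsilon=1/n$ to obtain $\Phi^{(n)}$ and $D_n$. Then take $K_{n+1}\supset\overline{D_n}$.

The locally finite sum $F:=\sum_n\Phi^{(n)}$ is smooth and divergence free. On $D_n$ it equals $\sum_{l\le n}\Phi^{(l)}$. Hence
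\[
1\ge\int G_1^{\pm F}f\,dm\ge\int G_1^{\pm F,D_n}f\,dm>1-\frac1n
\]
for every $n$. Lemma \ref{dual}, applied to $F$ and to $-F$, gives (d).
\end{proof}

\section{Uniqueness of the invariant measure}\label{S5}

Let $E=\R^d$, and let $B_R$ be the open ball of radius $R$ centered at $0$. The fields of Lemma \ref{stir} also yield a Harnack inequality with a fixed constant at arbitrarily large distances.

\begin{lemma}\label{harnack}
Let $R>0$ and $S(\alpha,\alpha'):=\{R+\alpha<|x|<R+\alpha'\}$. There are a divergence free $\Phi\in C_0^\infty(S(0,9),\R^d)$ and an open set $\Omega$ with $B_R\Subset\Omega\Subset B_{R+9}$ such that every positive solution of $L^{\Phi}h=0$ or of $L^{-\Phi}h=0$ in $S(0,9)$ satisfies
\[
\max_{\partial\Omega}h\le2\min_{\partial\Omega}h .
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{stir}, with $\chi=0$, separately in the connected sets $C_1:=S(3,4)$ and $C_2:=S(5,6)$. Let $\Phi_j$ be the sum of the two fields. Let $e$ solve $L^0e=0$ in $S(4,5)$, with the value $1$ on the inner sphere and $0$ on the outer one. Put $\Omega:=\overline{B_{R+4}}\cup\{e>\frac12\}$, so that $\partial\Omega\subset\{e=\frac12\}$.

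Let $h>0$ solve $L^{\pm a\Phi_j}h=0$ in $S(0,9)$. Fix $\eta\in C_0^\infty(S(1,8))$ with $\eta=1$ on $S(2,7)$, and test the equation with $\eta^2/h$. The drift term is a multiple of $\int\langle\Phi_j,\nabla\log h\rangle\,dx=0$. Therefore
\[
\int\eta^2|\nabla\log h|^2dm\le4\int|\nabla\eta|^2dm .
\]
Normalize $h$ so that $\log h$ has mean zero on $S(2,7)$. By the Poincar\'e inequality, $\log h$ is bounded in $L^2(S(2,7))$. In $S(0,3)$ and $S(6,9)$ the equation is $L^0h=0$. The Harnack inequality for $L^0$ thus bounds $|\log h|$ on $S(1,\frac52)$ and $S(\frac{13}2,8)$, and the maximum principle extends the bound to $S(1,8)$. So $h$ is bounded below by a positive constant there and is bounded in $H^{1,2}(S(2,7))$. All these bounds are independent of $h$, $j$ and $a$.

Suppose that no field $a\Phi_j$ has the required property. Choose normalized solutions $h_{j,a}$ violating the inequality. As in the proof of Proposition \ref{block}, pass to weak limits along subsequences, first as $a\to\infty$ and then as $j\to\infty$. By Lemma \ref{stir}(ii), the limit $h$ takes constant values $t_1,t_2>0$ on $C_1,C_2$. It solves $L^0h=0$ in $S(4,5)$, so $h=t_1e+t_2(1-e)$ there. In particular it is a positive constant on $\partial\Omega$. By the interior H\"older estimates for $L^0$, both limits are uniform on $\partial\Omega$. Hence $\max_{\partial\Omega}h\ge2\min_{\partial\Omega}h$, a contradiction.
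\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (c)$\Rightarrow$(d)]
Let $K=\overline{B_R}$ and $V=\R^d\setminus K$. Then \eqref{cases} holds. For $d=2$ this is the assumption. For $d\ge3$, either $m$ is finite and $V$ is parabolic, or $I(V)=\infty$ because $c_V(v)\le c(v+m(K))$.

We repeat the construction from the proof of Theorem \ref{domain} with closed balls $K_n$, and insert one further step. After choosing $D_n$, we take $R_n$ with $D_n\Subset B_{R_n}$ and add the field of Lemma \ref{harnack} for $R=R_n$. We then continue with $K_{n+1}\supset B_{R_n+9}$. As before, $X^F$ and $X^{-F}$ are non-explosive and have $m$ as an invariant measure. In addition there are bounded open sets $\Omega_n\uparrow\R^d$ such that $\max_{\partial\Omega_n}h\le2\min_{\partial\Omega_n}h$ for every positive solution of $L^{F}h=0$ or $L^{-F}h=0$ on $\R^d$. By the maximum principle, $\sup h\le2\inf h$. If $h$ were not constant, then $h-\inf h$ would be a positive solution with infimum zero, which is impossible.

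Finally let $m'$ be infinitesimally invariant for $X^{\pm F}$. By Lemma \ref{reg}, $m'=h\,m$ with a positive $h\in H^{1,p}_{loc}$. Integration by parts turns the identity $\int L^{\pm F}\varphi\,dm'=0$ into $\E^{\mp F}(h,\varphi)=0$, for all $\varphi\in C_0^\infty(\R^d)$. So $h$ is constant.
\end{proof}

\section{Applications to exponential weights}\label{S6}

Call $m$ {\it realizable} if it satisfies the equivalent conditions of Theorem \ref{main} or Theorem \ref{domain}. The criterion involves only measures and capacities. This gives a stability result, which should be compared with the instability found in \cite{Ly}.

\begin{cor}
Let $E=\R^d$ or $d\ge3$. Let $\rho_1,\rho_2$ satisfy (H1) and $C^{-1}\rho_1\le\rho_2\le C\rho_1$. Then $\rho_1dx$ is realizable if and only if $\rho_2dx$ is.
\end{cor}
\begin{proof}
Measures and capacities change by at most the factor $C$. This affects neither parabolicity nor the divergence of the integrals.
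\end{proof}

The next result shows that realizability imposes no upper bound on the volume growth.

\begin{prop}\label{product}
Let $\rho(x)=e^{x_1^2}\rho'(x_2,\dots,x_d)$ satisfy (H1) on $\R^d$. Then $\rho\,dx$ is realizable.
\end{prop}
\begin{proof}
The set $A_R:=[0,R]\times[-1,1]^{d-1}$ is connected and contains $0$. For $R\ge1$ its measure is comparable to $e^{R^2}/R$. Let $\theta_R$ be the piecewise linear function which is $1$ on $[0,R]$ and vanishes outside $[-1,R+1/R]$. The product of $\theta_R(x_1)$ with a fixed cutoff function in the other variables shows that $\Cp(A_R)\le CRe^{R^2}$. Choosing $R$ with $m(A_R)=v$, we get $c(v)\le Cv\log v$ for large $v$. Hence \eqref{C} holds.
\end{proof}

\begin{thm}\label{expo}
Let $d\ge2$, $2\le\alpha_1\le\dots\le\alpha_d$, and $\rho(x)=\exp(\sum_i|x_i|^{\alpha_i})$.
\begin{itemize}
\item[(i)] The symmetric process $X^0$ is non-explosive if and only if $\alpha_d=2$.
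\item[(ii)] The measure $\rho\,dx$ is realizable if and only if $\alpha_1=2$.
\end{itemize}
Moreover, $\exp(|x|^\alpha)\,dx$ is not realizable for any $\alpha>2$.
\end{thm}
\begin{proof}
The coordinates of $X^0$ are independent, with drifts $\frac{\alpha_i}2|x_i|^{\alpha_i-1}\operatorname{sgn}x_i$. So (i) follows from Feller's test. If $\alpha_1=2$, Proposition \ref{product} applies.

Let $\alpha:=\alpha_1>2$ and $U:=\log\rho$. Expanding $\int|\nabla f+\frac12f\nabla U|^2dm\ge0$ and using $\Delta U\ge0$ gives
\[
\int|\nabla f|^2dm\ge\frac14\int|\nabla U|^2f^2dm,\qquad f\in Lip_0(\R^d).
\]
For large $s$ we have $m(U\le s)\le e^{2s}$, and $|\nabla U|^2\ge C^{-1}s^{2-2/\alpha}$ on $\{U>s\}$. Take $s=\frac14\log v$ with $v$ large. A set of measure at least $v$ then meets $\{U>s\}$ in measure at least $v/2$. Hence
\[
c(v)\ge C^{-1}v(\log v)^{2-2/\alpha}.
\]
Since $2-2/\alpha>1$ and $m$ is infinite, \eqref{C} fails. The same proof applies to $U=|x|^\alpha$.
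\end{proof}

\begin{remark}
(i) Let $d\ge3$ and $m(E)<\infty$. Then $I(V)<\infty$ for every end. By Theorem \ref{domain}, $m$ is realizable exactly when $E$ is parabolic, that is, when $X^0$ is recurrent. So for finite measures a drift cannot prevent the process from reaching the boundary if the symmetric process reaches it.

(ii) We do not claim that the perturbations constructed here satisfy the sector condition of \cite{RST}. In the plane, the converse of Corollary \ref{timecor} and the case of a general domain are not treated.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{reg}]
Let $m$ be invariant, and let $B\Subset B'\Subset E$ be balls. Let $S_1$ be the first time at which $X$ is in $\overline B$. Inductively, let $T_i$ be the first exit time from $B'$ after $S_i$, and let $S_{i+1}$ be the next visit to $\overline B$. Put $N:=\#\{i\mid S_i\le1\}$.

The function $y\mapsto\EE_y[1-e^{-\tau_{B'}}]$ is continuous and positive in $B'$. So $\delta:=\inf_{y\in\overline B}\EE_y[\tau_{B'}\wedge1]>0$. The strong Markov property and invariance give
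\[
\delta\,\EE_m[N]\le\EE_m\int_0^21_{B'}(X_t)\,dt=2m(B')<\infty .
\]
In the same way,
\[
\int_B|b|\,dm=\EE_m\int_0^1(|b|1_B)(X_t)\,dt\le\EE_m[N]\,\sup_{y\in\overline B}\EE_y\int_0^{\tau_{B'}}|b|(X_t)\,dt .
\]
The supremum is finite, because the Dirichlet problem in $B'$ with right hand side $|b|\in L^p(B')$ has a bounded solution. Thus $b\in L^1_{loc}(E,m)$.

Let $L:=\frac12\Delta+\langle b,\nabla\rangle$ and $\varphi\in C_0^\infty(E)$. On $\{\zeta<\infty\}$ the path eventually stays outside $\supp\varphi$. So It\^o's formula gives $P_1\varphi-\varphi=\int_0^1P_tL\varphi\,dt$ $m$-a.e. Integration with respect to $m$ yields $\int L\varphi\,dm=0$.

By \cite[Corollaries 2.10 and 2.11]{BKR}, a nonzero Radon measure solving this equation with $b\in L^p_{loc}(E,dx)$, $p>d$, has a continuous density $\rho\in H^{1,p}_{loc}(E)$, which is strictly positive since $E$ is connected. Integration by parts turns the equation into $\int\langle\rho b-\frac12\nabla\rho,\nabla\varphi\rangle\,dx=0$. This is (H2).
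\end{proof}

\end{document}
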